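\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\up}{up}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\oC}{\overline C}

\title{Optimal treewidth in the product structure of\\
shallow minors and $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Hickingbotham, Seweryn and Wood proved that, for planar $G$, every
$(r,s)$-shallow minor of $G\boxtimes K_d$ is contained in
$J\boxtimes P\boxtimes K_{f(d,r,s)}$, where $P$ is a path and
$\tw(J)\le 15\,288\,899$. We reduce this bound to $8$, on every surface, and
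show that $8$ is optimal. For $k$-planar graphs, powers of bounded-degree planar
graphs, string graphs and fan-bundle planar graphs we reduce it to $3$. In
particular, every $k$-planar graph is contained in
$J\boxtimes P\boxtimes K_{O(k^{13})}$ with $\tw(J)\le3$, and $3$ is optimal.
We also show that $f$ can be taken singly exponential in $r$, but not
polynomial. This settles three problems of Distel et al.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise, and $\boxtimes$ denotes
the strong product. A graph has a \emph{$(t,c)$-product structure} if it is
isomorphic to a subgraph of $J\boxtimes P\boxtimes K_c$ for some graph $J$ with
$\tw(J)\le t$ and some path $P$. The primary goal is to minimise $t$, which
dominates the bounds in applications.

A graph $H$ is an \emph{$r$-shallow minor} of $G$ if $G$ has pairwise disjoint
subgraphs $G_x$ with roots $y_x\in V(G_x)$, for $x\in V(H)$, such that every
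vertex of $G_x$ is within distance $r$ of $y_x$ in $G_x$, and an edge of $G$
joins $G_x$ to $G_{x'}$ whenever $xx'\in E(H)$. It is an
\emph{$(r,s)$-shallow minor} if moreover every vertex of $G_x$ other than $y_x$
has degree at most $s$ in $G_x$. A graph is \emph{$(g,k)$-planar} if it can be
drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each
edge. (In all drawings, no three edges cross at one point.) It is
\emph{$k$-planar} if it is $(0,k)$-planar.

\subsection{Previous results}

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that
planar graphs have a $(3,3)$-product structure, and that $t=3$ cannot be lowered
for any constant $c$. Graphs of Euler genus $g$ have a
$(3,\max\{2g,3\})$-product structure~\cite{DHHW}. Dujmovi\'c, Morin and
Wood~\cite{DMW23} showed that $k$-planar graphs have a
$(\binom{k+4}{3}-1,O(k^2))$-product structure. Hickingbotham and Wood~\cite{HW}
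treated $r$-shallow minors, with $t$ growing with $r$.

The first bounds on $t$ independent of $k$ and $r$, and to our knowledge the
best so far, are due to Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW}.
Their main theorem says that for planar $G$, every $(r,s)$-shallow minor of
$G\boxtimes K_d$ has a $(t,c)$-product structure with
\[
 t=15\,288\,899\qquad\text{and}\qquad c=(sd)^{O(r!)}.
\]
For $G$ of bounded Euler genus they obtain $t=963\,922\,179$. They deduce the
same values of $t$ for the four classes in Corollary~\ref{cor} below, with
$c=2^{O(\lfloor k/2\rfloor!)}$ for $k$-planar graphs.

Treewidth $3$ was known in special cases: for $1$-planar graphs~\cite{DMW23},
for framed graphs~\cite{BDHK,DHHW}, and for $k$-planar graphs of bounded radius,
with $c$ depending on the radius~\cite{UTW}. Recently Dujmovi\'c, Hickingbotham,
Morin and Wood~\cite{DHMW} obtained $t=3$ for bounded-degree graphs excluding a
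fixed minor. This does not cover the classes studied here, since already
$1$-planar graphs of bounded degree exclude no minor.

\subsection{New results}

We determine the best possible treewidth in the main theorem of~\cite{DHSW}.

\begin{thm}\label{eight}
Let $G$ have Euler genus at most $g$, let $d,r,s\ge1$, and put
$\sigma=1+(s-1)+\dots+(s-1)^{r-1}$. Every $(r,s)$-shallow minor of
$G\boxtimes K_d$ has an $(8,c)$-product structure with
$c=O\big((g+1)^{10}d^{10}r^{25}\sigma^9\big)$.
\end{thm}

Here $\sigma\le s^{r-1}$, and $\sigma\le r$ if $s\le2$. Both the constant $8$
and the exponential dependence on $r$ are necessary.

\begin{thm}\label{lower}
\textup{(a)} For every $c$ there are a planar graph $G$ and a $(1,1)$-shallow
minor of $G\boxtimes K_4$ that has no $(7,c)$-product structure.

\textup{(b)} Let $t\ge1$, $s\ge3$ and $r\ge t+1$. If, for every tree $G$, every
$(r,s)$-shallow minor of $G\boxtimes K_{t+2}$ has a $(t,c)$-product structure,
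then $c\ge (s-1)^{\lfloor r/(t+1)\rfloor}/(3t+3)$.
\end{thm}

For the classes that motivated~\cite{DHSW} we do better. Following~\cite{DMW23},
an \emph{$(\ell,p)$-shortcut system} in $G$ is a set $\cP$ of paths of length at
most $\ell$ such that each vertex is an internal vertex of at most $p$ of them.
The graph $G^{\cP}$ is obtained from $G$ by joining the two ends of each path in
$\cP$.

\begin{thm}\label{three}
Let $G$ have Euler genus at most $g$, and let $\cP$ be an $(\ell,p)$-shortcut
system in $G$, where $\ell,p\ge1$. Then $G^{\cP}$ has a $(3,c)$-product
structure with $c=O\big((g+1)^5p^5\ell^{13}\big)$. More generally, every
$h$-shallow minor of $G^{\cP}$ has a $(3,c)$-product structure with
$c=\big(2(g+1)(h+1)\ell p\big)^{O(h+1)}$.
\end{thm}

We recall three more definitions from~\cite{DHSW}. In the graph $G^k_d$, two
vertices of $G$ are adjacent if they are joined in $G$ by a path of length at
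most $k$ whose internal vertices have degree at most $d$. Thus
$G^k_{\Delta(G)}$ is the $k$th power of $G$. A \emph{$(g,k)$-string graph} is
the intersection graph of curves in a surface of Euler genus $g$, no three
through one point, each having at most $k$ intersections with the others.
Finally, partition the edges at each vertex $v$ of a graph $H$ into
\emph{bundles}. Form $H'$ by adding, for each bundle at $v$, a new vertex
adjacent to $v$, and moving the ends of the edges in that bundle from $v$ to the
new vertex. Then $H$ is \emph{$(g,k)$-fan-bundle planar} if some such $H'$ has a
$(g,k)$-planar drawing in which the edges between new vertices are uncrossed.

\begin{cor}\label{cor}
For $g\ge0$ and $k,d\ge1$, the following have a $(3,c)$-product structure:
\begin{itemize}
\item[\textup{(a)}] $(g,k)$-planar graphs, with $c=O((g+1)^5k^{13})$;
\item[\textup{(b)}] $G^k_d$ for $G$ of Euler genus at most $g$, with
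 $c=O((g+1)^5k^{23}d^{5k})$;
\item[\textup{(c)}] $(g,k)$-string graphs, with $c=O((g+1)^5k^{18})$;
\item[\textup{(d)}] $(g,k)$-fan-bundle planar graphs, with $c$ polynomial in
 $g$ and $k$.
\end{itemize}
\end{cor}

Every planar graph is a subgraph of a graph in each of (a), (b) and (d), so
treewidth $3$ is optimal in these cases and in Theorem~\ref{three}.

These results settle three problems from the last section of~\cite{DHSW}. The
least treewidth that works for $k$-planar graphs is $3$. Constant treewidth can
be achieved for $k$-planar graphs with $c$ polynomial in $k$. And the main
theorem of~\cite{DHSW} does not hold with $c$ polynomial in $d,r,s$, whatever
the constant bound on the treewidth.

\subsection{Method}

We do not use the blocking partitions of~\cite{DHSW}. As in~\cite{PS,DJMMUW}, we
cut the embedded graph recursively along paths of a breadth-first search tree.
As in~\cite{ISW}, and in the spirit of~\cite{UTW}, we choose each cut by
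bounding the number of disjoint connected sets that see three earlier parts, and
then hitting all such sets with few bags of a tree-decomposition.

The difficulty is that shortcuts leaving earlier parts can jump over later cuts.
Our remedy is that a cutting path leaves the search tree as soon as it meets
such a shortcut, and then exits the current region in boundedly many steps.
Earlier parts can therefore jump over it at only boundedly many places, and
Euler's formula still applies.

\section{Standard tools}

A vertex set is \emph{connected} if it is non-empty and induces a connected
subgraph. We write $N(D)$ for the set of vertices outside $D$ with a neighbour
in $D$. Two disjoint sets are \emph{adjacent} if an edge joins them. Two sets
\emph{touch} if they intersect or are adjacent. For basic facts on embeddings
see~\cite{MT}.

\begin{lem}\label{euler}
Let $D_1,\dots,D_a,A_1,\dots,A_b$ be pairwise disjoint connected sets in a graph
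of Euler genus at most $g$. If each $D_i$ is adjacent to at least three of the
$A_j$, then $a\le2(b+g)$.
\end{lem}
\begin{proof}
Assume $a\ge1$. Contracting the sets gives a simple bipartite minor with $a+b$
vertices and at least $3a$ edges. By Euler's formula, $3a\le2(a+b+g-2)$.
\end{proof}

A \emph{root path} in a rooted tree is the vertex set of the path from some
vertex to the root. The next lemma is the tree--cotree argument
of~\cite{Epp,DMW17}. We include the proof because we need it for arbitrary
spanning trees.

\begin{lem}\label{cotree}
Let $F$ be a rooted spanning tree of a graph $\Gamma$ of Euler genus at most
$g$. Then $\Gamma$ has a tree-decomposition in which each bag is the union of at
most $2g+3$ root paths of $F$.
\end{lem}
\begin{proof}
We may assume that $\Gamma$ has an edge and is cellularly embedded in a surface
of Euler genus $g'\le g$. In each face add a vertex joined to every corner, and
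attach it to $F$ as a leaf. All faces of the resulting multigraph are triangles.
It suffices to treat this multigraph, since deleting the new leaf from a root
path leaves a root path.

The duals of the edges outside $F$ form a connected spanning subgraph of the
dual graph. Let $F^*$ be a spanning tree of it. By Euler's formula exactly $g'$
edges are neither in $F$ nor dual to an edge of $F^*$; call them \emph{extra}.
For a face $f$, let $W_f$ be the union of the root paths of the three vertices
of $f$ and of the ends of the extra edges. Every edge lies in some $W_f$.

Suppose $v$ is not in every $W_f$, and let $F_v$ be the subtree of $F$ formed by
$v$ and its descendants. Then $v$ is not the root, no extra edge has an end in
$F_v$, and $v\in W_f$ exactly when $f$ is incident with $F_v$. The boundary of a
thin disc around $F_v$ visits exactly these faces. It crosses the edge from $v$
to its parent once, and every other edge it crosses is dual to an edge of $F^*$.
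So these faces induce a subtree of $F^*$, and $(W_f)$ is a tree-decomposition
indexed by $F^*$.
\end{proof}

\begin{lem}\label{hit}
Fix a tree-decomposition of a non-empty graph $\Gamma$, an integer $n\ge1$, and
a family $\mathcal F$ of connected sets with no $n+1$ pairwise disjoint members.
There are at most $2n$ bags whose union $Z$ is non-empty and meets every member
of $\mathcal F$, such that the neighbourhood of each component of $\Gamma-Z$ is
covered by at most two of these bags.
\end{lem}
\begin{proof}
The nodes whose bags meet a given connected set form a subtree. In a family of
subtrees of a tree, the maximum number of disjoint members equals the minimum
number of nodes meeting all members (see~\cite{RS}). So there are at most $n$
nodes whose bags together meet every member of $\mathcal F$. We may assume that
one of these bags is non-empty. Root the tree and close this set of nodes under
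lowest common ancestors. The resulting set $X$ has at most $2n$ nodes, and each
component of the tree minus $X$ has at most two neighbours in $X$. Let $Z$ be
the union of the bags at $X$. The bags meeting a component $D$ of $\Gamma-Z$ all
lie in one component $T'$ of the tree minus $X$. Each vertex of $N(D)$ occurs
both in a bag of $T'$ and in a bag at $X$, and hence in the bag of a neighbour
of $T'$.
\end{proof}

\begin{lem}\label{sunflower}
Let $M\ge2$. Among any more than $(q+1)!\,M^{q+1}$ sets of size at most $q$, not
necessarily distinct, there are $M$ whose pairwise intersections are all equal.
\end{lem}
\begin{proof}
Pad each set with new private elements to size $q+1$. The sunflower
lemma~\cite{ER} says that among more than $(q+1)!\,(M-1)^{q+1}$ distinct sets of
size $q+1$ there are $M$ with equal pairwise intersections.
\end{proof}

\section{Arms and clusters}

Both upper bounds follow from one statement. An \emph{$(\ell,p)$-arm system} in
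$G$ is a set of directed paths of length at most $\ell$, called \emph{arms},
such that each vertex is a non-initial vertex of at most $p$ arms. Any number of
arms may start at one vertex. Let $B(v)$ consist of $v$ and the vertices of all
arms starting at $v$, and let $B(S)=\bigcup_{v\in S}B(v)$.

An \emph{$h$-cluster} is a set $S\subseteq V(G)$ with a root $v_S\in S$ such
that for each $v\in S$ there is a sequence $v_S=v_0,v_1,\dots,v_j=v$ in $S$ with
$j\le h$ and $v_i\in B(v_{i-1})$ for $1\le i\le j$. The $0$-clusters are the
singletons. For a family $\cS$ of pairwise disjoint $h$-clusters, define two
graphs with vertex set $\cS$. Distinct clusters $S,S'$ are adjacent
\begin{itemize}
\item in $I(\cS)$ if $B(S)\cap B(S')\ne\emptyset$ or $S$ and $S'$ are adjacent
 in $G$;
\item in $I^+(\cS)$ if $B(S)$ and $B(S')$ touch.
\end{itemize}
For $g,h\ge0$ and $\ell,p\ge1$, put
\begin{gather*}
 \rho=(h+1)\ell,\qquad w=2g+3,\qquad m=2+2w(2\rho+1),\qquad q=6h+3,\\
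 \lambda=2+2p(\ell+1),\qquad M=26\rho\lambda(m+q+g),\qquad n=(q+1)!\,M^{q+1},\\
 c_3=2nw(6\rho+1)(p+1),\qquad c_8=c_3\big(1+2(m+2nw+g)\big).
\end{gather*}

\begin{thm}\label{tech}
Let $G$ have Euler genus at most $g$, and let $\cS$ be a family of pairwise
disjoint $h$-clusters for an $(\ell,p)$-arm system in $G$. Then $I(\cS)$ has a
$(3,c_3)$-product structure and $I^+(\cS)$ has an $(8,c_8)$-product structure.
\end{thm}

In general $c_3=(2(g+1)(h+1)\ell p)^{O(h+1)}$. For $h=0$ we have
$M=O((g+1)p\ell^3)$ and $n=24M^4$, so
\[
 c_3=O\big((g+1)^5p^5\ell^{13}\big),\qquad
 c_8=O\big((g+1)^{10}p^9\ell^{25}\big).
\]
We first deduce the upper bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{eight}]
Let $H$ be an $(r,s)$-shallow minor of $G\boxtimes K_d$. Write $\bar y$ for the
projection to $G$ of a vertex $y$ of $G\boxtimes K_d$. For $x\in V(H)$, let
$F_x$ be a breadth-first search tree of the subgraph representing $x$, rooted at
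$y_x$. A non-root vertex of $F_x$ has at most $\sigma$ descendants, counting
itself. For each non-root $y\in V(F_x)$, the projection of the path from $y_x$
to $y$ in $F_x$ contains a path from $\bar y_x$ to $\bar y$. Take one such path
as an arm.

A non-initial vertex $z$ of this arm equals $\bar y'$ for some non-root vertex
$y'$ on the path from $y_x$ to $y$. Given $z$, there are at most $d$ choices of
$y'$, and then at most $\sigma$ choices of $y$. So we have an $(r,d\sigma)$-arm
system. Let $\cS$ consist of all singletons. Since $B(\bar y_x)$ contains the
projection of $F_x$, the map $x\mapsto\{\bar y_x\}$ sends adjacent vertices of
$H$ to equal or adjacent vertices of $I^+(\cS)$. It is at most $d$-to-one. Hence
$H$ is contained in $I^+(\cS)\boxtimes K_d$, and has an $(8,dc_8)$-product
structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $H$ be an $h$-shallow minor of $G^{\cP}$, represented by disjoint rooted
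trees $F_x\subseteq G^{\cP}$ of height at most $h$. We use two kinds of arms.
First, take each path of $\cP$ of length at least $2$, in both directions, with
its last vertex removed. Second, for each edge of each $F_x$, take a
corresponding edge of $G$ or path of $\cP$, directed from parent to child. A
vertex is non-initial in at most $2p$ arms of the first kind and at most $p+1$
of the second. So this is an $(\ell,3p+1)$-arm system, and the sets $V(F_x)$
form a family $\cS$ of disjoint $h$-clusters.

If $xx'\in E(H)$, then $V(F_x)$ and $V(F_{x'})$ are joined by an edge of $G$ or
by a path of $\cP$ with an internal vertex. Such an internal vertex lies in both
$B(V(F_x))$ and $B(V(F_{x'}))$. So $H$ is contained in $I(\cS)$. For
$H=G^{\cP}$ take $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Place a new vertex at each crossing. The original edges give a
$(k+1,2)$-shortcut system in the resulting embedded graph.

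(b) Take all paths of length at most $k$ whose internal vertices have degree at
most $d$. At a given internal vertex, such a path splits into two paths of
lengths $i,j\ge1$ with $i+j\le k$. For given $i,j$ there are at most $d^{i+j}$
choices. So we have a $(k,k^2d^k)$-shortcut system.

(c) Place a vertex at each intersection point, and one private vertex on each
curve. For each pair of intersecting curves, join their private vertices by a
path along the two curves. This is a $(2k,2k)$-shortcut system. (A
self-intersecting curve is first replaced by a minimal tree inside it containing
its vertices. Adding vertices at the branch points at most doubles the bound on
the lengths.)

(d) The graph $H$ is a $1$-shallow minor of the $(g,k)$-planar graph $H'$. Use
the shortcut system from (a) and Theorem~\ref{three} with $h=1$.
\end{proof}

\section{The decomposition}\label{sec:dec}

Fix $G$, the arms and $\cS$ as in Theorem~\ref{tech}. From now on a
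\emph{cluster} is a member of $\cS$. We may assume that $G$ is connected, since
its components can be joined by edges without increasing the Euler genus. Two
facts are immediate from the definitions. Every vertex of $B(S)$ is within
distance $\rho$ of $v_S$ in $G[B(S)]$. Every vertex of $G$ lies in $B(S)$ for at
most $p+1$ clusters $S$.

Fix $o\in V(G)$ and let $\delta(v)=\dist_G(o,v)$. For each $v\ne o$ fix a
neighbour $\up(v)$ with $\delta(\up(v))=\delta(v)-1$. A path of the form
$v,\up(v),\up(\up(v)),\dots$ is \emph{vertical}.

\subsection{Regions, colours and anchors}

We construct a rooted tree $T$ from the top down. Each node $t$ has a connected
\emph{region} $R_t\subseteq V(G)$ and a non-empty \emph{core}
$Z_t\subseteq R_t$. The root has region $V(G)$. The regions of the children of
$t$ are the vertex sets of the components of $G[R_t\setminus Z_t]$. Thus the
cores partition $V(G)$, and if two regions touch then one of the two nodes is an
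ancestor of the other.

Since $B(S)$ is connected, each cluster $S$ has a unique node $t$ with
$B(S)\subseteq R_t$ and $B(S)\cap Z_t\ne\emptyset$. This node is the
\emph{colour} $\chi(S)$. Call $S$ \emph{old at $t$} if $B(S)$ meets both $R_t$
and $V(G)\setminus R_t$. In that case $\chi(S)$ is a proper ancestor of $t$, so
it is known before $Z_t$ is chosen. By definition,
\begin{equation}\label{meet}
 \text{if $B(S)$ meets $Z_t$, then $S$ is old at $t$ or $\chi(S)=t$.}
\end{equation}
Let $U_t$ be the set of vertices of $R_t$ that lie in $B(S)$ for some $S$ old at
$t$. A \emph{leg at $t$} is a connected set consisting of a possibly empty
vertical path in $R_t\setminus U_t$ and at most $2\rho$ vertices of $U_t$. Each
core $Z_t$ will be a union of at most $2nw$ legs at $t$.

Each node $t$ also has a family $\cA_t$ of vertex sets, called \emph{anchors}.
Each anchor $A$ has a colour $\chi(A)\in V(T)$. Put
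\[
 C_t=\{\chi(A):A\in\cA_t\}\cup\{\chi(S):S\text{ is old at }t\},
 \qquad \oC_t=C_t\cup\{t\}.
\]
We maintain the following invariants.
\begin{itemize}
\item[(I1)] $\cA_t$ consists of at most $m$ pairwise disjoint connected subsets
 of $V(G)\setminus R_t$, whose union contains $N(R_t)$.
\item[(I2)] Let $A\in\cA_t$ and $S\in\cS$. If $A$ meets $S$, or if $|A|\ge2$ and
 $A$ meets $B(S)$, then $\chi(A)=\chi(S)$.
\item[(I3)] $|C_t|\le3$.
\item[(I4)] If $t$ is not the root, then $V(G)\setminus R_t$ is connected and
 contains $o$.
\end{itemize}
The root has core $\{o\}$ and no anchors. Each child of the root has the single
anchor $\{o\}$, whose colour is the root. The invariants hold at these nodes.

For the rest of this section, let $t$ be a non-root node satisfying (I1)--(I4),
and write $R=R_t$ and $U=U_t$. We must choose $Z_t$ and the anchors of the
children of $t$.

\subsection{There are few disjoint bad sets}

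Let $D\subseteq R$ be connected. We say that $D$ \emph{sees} a cluster $S$ if
$S$ is old at $t$ and
\[
 D\cap B(S)\ne\emptyset\qquad\text{or}\qquad N(D)\cap S\cap R\ne\emptyset .
\]
Let $\cA(D)$ be the set of anchors in $\cA_t$ adjacent to $D$, and let
\[
 X(D)=\{\chi(S):D\text{ sees }S\}\setminus\{\chi(A):A\in\cA(D)\}.
\]
Call $D$ \emph{bad} if $|\cA(D)|+|X(D)|\ge3$.

\begin{lem}\label{packing}
There are no $n+1$ pairwise disjoint bad sets.
\end{lem}
\begin{proof}
Suppose $D_1,\dots,D_{n+1}$ are disjoint bad sets. For each $i$, choose three
elements in total from $\cA(D_i)$ and $X(D_i)$. We extend many of the $D_i$ to
obtain a contradiction to Lemma~\ref{euler}.

\medskip\noindent\emph{Step 1: walks.}
For each colour chosen for $i$, take a cluster $S$ of that colour seen by $D_i$.
Choose $u\in D_i\cap B(S)$ if possible, and otherwise choose
$u\in N(D_i)\cap S\cap R$. Choose also $u'\in B(S)\setminus R$. Going through
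the root of $S$, we find $v_1,\dots,v_j\in S$ with $j\le2h+1$ such that
$u\in B(v_1)$, $u'\in B(v_j)$, and of any two consecutive terms, one lies in $B$
of the other. If $u\notin D_i$ we take $v_1=u$.

Join consecutive terms of $u,v_1,\dots,v_j,u'$ along arms. This gives a walk
$\omega$ from $u$ to $u'$ in $G[B(S)]$ of length at most $(2h+2)\ell=2\rho$.
Call $v_1,\dots,v_j$ the \emph{pivots} of $\omega$. The walk consists of $j+1$
\emph{segments}. Each segment is either a single pivot, or an initial subpath of
an arm starting at a pivot, traversed forwards or backwards.

Let $V_i$ be the set of pivots of the at most three walks of $i$. Then
$|V_i|\le q$. By Lemma~\ref{sunflower} we can keep $M$ indices for which there
is a set $Y$, with $|Y|\le q$, such that $V_i\cap V_{i'}=Y$ for all distinct
$i,i'$. Only these indices are considered below.

Stop each walk when it first reaches $Y\cup(V(G)\setminus R)$, and call the last
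vertex of the stopped walk its \emph{tip}. Since the walk starts in $R$, its tip
lies in $(Y\cap R)\cup N(R)$. Its other vertices lie in $R\setminus Y$. From
each stopped walk of $i$ take all its vertices, except that the tip is omitted
if it is a pivot of that walk. Let $L_i$ be the set of vertices taken.

\medskip\noindent\emph{Step 2: each vertex $z$ lies in at most $\lambda$ of the
sets $D_i\cup L_i$.}
Put $O_i=D_i\cup(V_i\setminus Y)$. The sets $D_i$ are pairwise disjoint, as are
the sets $V_i\setminus Y$. So each vertex lies in at most two of the $O_i$.

Suppose $z\in L_i\setminus O_i$, and let $\omega$ be a walk of $i$ from which
$z$ was taken. A pivot of $\omega$ that is taken is not the tip, so it lies in
$V_i\setminus Y$. Hence $z$ is not a pivot of $\omega$. Consider a segment
containing an occurrence of $z$ on the stopped walk. It lies in an arm $Q$
starting at a pivot of $\omega$, so $z$ is a non-initial vertex of $Q$. Let
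$y\in V(Q)$ be the vertex at which $\omega$ begins this segment. If $y$ is a
pivot of $\omega$, then it comes strictly before $z$ on the stopped walk, so
$y\in V_i\setminus Y$. Otherwise $y=u\in D_i$. In both cases $y\in O_i$.

Given $z$, there are at most $p$ choices of $Q$, then at most $\ell+1$ choices
of $y$, and then at most two choices of $i$. Together with the at most two
indices for which $z\in O_i$, this gives at most $\lambda$ indices.

\medskip\noindent\emph{Step 3: targets.}
Discard each index $i$ for which $D_i\cup L_i$ meets $Y$ or a one-vertex anchor
in $\cA_t$. By Step~2, at most $(q+m)\lambda$ indices are discarded. So
$M'\ge25\rho\lambda(m+q+g)$ indices remain.

The \emph{targets} are the anchors in $\cA_t$ and the sets $\{v\}$ with
$v\in Y\cap R$. They are at most $m+q$ pairwise disjoint connected sets. Each
$v\in Y\cap R$ is a pivot, so it lies in a unique cluster. Give $\{v\}$ the
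colour of that cluster.

Let $\omega$ be a walk of a remaining index $i$, constructed from the cluster
$S$. We claim that its tip lies in a target of colour $\chi(S)$. If the tip is a
pivot of $\omega$, then it lies in $S$, and the claim follows from the
definition of the targets, (I1) and (I2). Otherwise the tip lies in $L_i$. As
$i$ was not discarded, the tip is not in $Y$, so it is in $N(R)$, and the anchor
containing it has at least two vertices. This anchor meets $B(S)$, so it has
colour $\chi(S)$ by (I2).

Let $D_i^*$ be the union of $D_i$ and the stopped walks of $i$, each without its
tip. Every walk starts in $D_i\cup N(D_i)$, so $D_i^*$ is connected. It lies in
$R\setminus Y$, so it is disjoint from all targets. It is adjacent to each
anchor chosen for $i$. It is also adjacent to the tip of each walk of $i$, and
hence to a target of each colour chosen for $i$. The chosen colours differ from
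each other and from the colours of the chosen anchors. So $D_i^*$ is adjacent to
three distinct targets.

\medskip\noindent\emph{Step 4: disjointness.}
Join two remaining indices $i,i'$ if $D_i^*\cap D_{i'}^*\ne\emptyset$. A common
vertex must lie in $D_i^*\setminus D_i$ or in $D_{i'}^*\setminus D_{i'}$. We
have $|D_i^*\setminus D_i|\le6\rho$ and $D_i^*\subseteq D_i\cup L_i$. By Step~2,
this graph on $M'$ vertices has at most $6\rho(\lambda-1)M'$ edges. By
Tur\'an's theorem it has an independent set of size at least
\[
 \frac{M'}{12\rho(\lambda-1)+1}\ \ge\ \frac{M'}{12\rho\lambda}\ >\ 2(m+q+g).
\]
The corresponding sets $D_i^*$ and the targets contradict Lemma~\ref{euler}.
\end{proof}

\subsection{Choosing the core}

Let $\Gamma$ be obtained from $G$ by contracting $V(G)\setminus R$ to a vertex
$*$. By (I4), $\Gamma$ is a minor of $G$, so it has Euler genus at most $g$.
Each $v\in U$ lies in some $B(S)$ that has a vertex outside $R$. Hence $v$ is
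within distance $2\rho$ of $*$ in $\Gamma[U\cup\{*\}]$.

Define a spanning tree $F$ of $\Gamma$ rooted at $*$ as follows. On
$U\cup\{*\}$, take a breadth-first search tree of $\Gamma[U\cup\{*\}]$. The
parent of $v\in R\setminus U$ is $\up(v)$ if $\up(v)\in R$, and is $*$
otherwise. Following parents from any vertex of $R$, we traverse a possibly
empty vertical path in $R\setminus U$, then at most $2\rho$ vertices of $U$, and
then reach $*$. So $F$ is a tree. Moreover, the root path of any vertex of $R$,
with $*$ removed, is a leg at $t$ that is adjacent to $V(G)\setminus R$.

Apply Lemma~\ref{cotree} and delete $*$ from all bags. This gives a
tree-decomposition of $G[R]$ in which each bag is a union of at most $w$ such
legs. By Lemma~\ref{packing} we can apply Lemma~\ref{hit} to the family of bad
sets. Let $Z_t$ be the resulting set. It is a union of at most $2nw$ legs.

\subsection{The anchors of a child}

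Let $t'$ be a child of $t$, with region $R'$. Since $R'$ avoids $Z_t$, it is not
bad:
\begin{equation}\label{good}
 |\cA(R')|+|X(R')|\le2 .
\end{equation}
The node $t'$ \emph{inherits} the anchors in $\cA(R')$, with their colours.

By Lemma~\ref{hit}, $N(R')\cap Z_t$ lies in a set $W\subseteq Z_t$ that is a
union of at most $2w$ legs. Partition $W$ into the following pieces:
\begin{itemize}
\item the vertex sets of the components of $G[W\setminus U]$, which get colour
 $t$;
\item the singletons $\{z\}$ with $z\in W\cap U$, which get colour $\chi(S)$ if
 $z$ lies in a cluster $S$, and colour $t$ otherwise.
\end{itemize}
There are at most $2w$ pieces of the first kind and at most $4w\rho$ of the
second. Let $\cA_{t'}$ consist of the inherited anchors and the pieces adjacent
to $R'$. We say that these pieces are \emph{born at $t$}. (The anchor $\{o\}$ is
born at the root.)

We check the invariants at $t'$. Invariant (I1) holds because
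$N(R')\subseteq N(R)\cup Z_t$ and $2+2w+4w\rho=m$.

Invariant (I2) is clear for inherited anchors and for pieces of the second kind.
If $B(S)$ meets a piece of the first kind, then it meets $Z_t\setminus U$. So
$S$ is not old at $t$, and $\chi(S)=t$ by \eqref{meet}.

For (I3), we claim that
\begin{equation}\label{palette}
 C_{t'}\subseteq\{t\}\cup\{\chi(A):A\in\cA(R')\}\cup X(R').
\end{equation}
The right side contains $t$, the colours of the inherited anchors, and the
colours of all clusters seen by $R'$. An anchor of $t'$ born at $t$ whose colour
is not $t$ has the form $\{z\}$, where $z\in N(R')\cap S\cap R$ and
$\chi(S)\ne t$. By \eqref{meet}, $S$ is old at $t$, so $R'$ sees $S$. Next let
$S$ be old at $t'$. If $S$ is old at $t$, then $R'$ sees $S$. Otherwise
$B(S)\subseteq R$; since $B(S)$ is connected and leaves $R'$, it meets $Z_t$,
and $\chi(S)=t$. This proves \eqref{palette}, and (I3) follows from
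\eqref{good}.

For (I4), the set $(V(G)\setminus R)\cup Z_t$ is connected, since each leg used
in $Z_t$ is adjacent to $V(G)\setminus R$. Every component of
$G[R\setminus Z_t]$ is adjacent to $Z_t$, so $V(G)\setminus R'$ is connected.

This completes the construction. It terminates because cores are non-empty.

\section{Proof of Theorem~\ref{tech}}

Write $b(A)$ for the node at which an anchor $A$ is born. Call a node
\emph{narrow} if it inherits two anchors; by \eqref{good}, no node inherits
more. The construction, \eqref{good} and \eqref{palette} give the following.
\begin{itemize}
\item[(P1)] If $t'$ is a child of $t$, then $C_{t'}\subseteq\oC_t$.
\item[(P2)] If $t'$ is a narrow child of $t$, inheriting $A$ and $A'$, then
 $C_{t'}\subseteq\{t,\chi(A),\chi(A')\}$.
\item[(P3)] If $A\in\cA_t$, then $b(A)$ is a proper ancestor of $t$ and
 $A\subseteq Z_{b(A)}$. Moreover, $\chi(A)\in\oC_a$ for every node $a$ on the
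 path from $b(A)$ to $t$.
\end{itemize}
For the last assertion, note that $A$ is an anchor of every node of this path
other than $b(A)$, and use (P1) at $b(A)$.

To show that a graph $H$ is contained in $J\boxtimes P\boxtimes K_c$, it
suffices to assign to each vertex of $H$ a vertex of $J$ and an integer
\emph{layer} so that two conditions hold. Adjacent vertices must receive equal
or adjacent vertices of $J$, and layers differing by at most $1$. Each pair must
be assigned at most $c$ times.

\subsection{Layers}

Put the cluster $S$ in layer $\lfloor\delta(v_S)/(2\rho+1)\rfloor$. If $B(S)$
and $B(S')$ touch, then $\dist_G(v_S,v_{S'})\le2\rho+1$, so the layers of $S$
and $S'$ differ by at most $1$.

Fix a layer. On the sets $B(S)$ with $S$ in this layer, $\delta$ takes values in
one interval of $4\rho+1$ integers. A leg has at most $6\rho+1$ vertices with
$\delta$ in this interval, and each of them lies in $B(S)$ for at most $p+1$
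clusters. If $\chi(S)=t$, then $B(S)$ meets one of the at most $2nw$ legs
forming $Z_t$. Therefore
\begin{equation}\label{width}
 \text{each layer contains at most $c_3$ clusters of each colour.}
\end{equation}

\subsection{Treewidth 3}

Let $J$ be the graph on $V(T)$ in which two nodes are adjacent if some $\oC_t$
contains both. The set $C_t$ is empty at the root. So by (P1), for each node
$a$, the nodes $t$ with $a\in\oC_t$ form a subtree with top node $a$. Hence
$(\oC_t)_{t\in V(T)}$ is a tree-decomposition of $J$, and $\tw(J)\le3$ by (I3).

Let $SS'$ be an edge of $I(\cS)$ with $\chi(S)\ne\chi(S')$. The regions of these
two nodes touch, so we may assume that $\chi(S)$ is a proper ancestor of
$t=\chi(S')$. Then $B(S')\subseteq R_t$ and $B(S)\not\subseteq R_t$. If $B(S)$
meets $R_t$, then $S$ is old at $t$, so $\chi(S)\in C_t$. Otherwise $B(S)$ and
$B(S')$ are disjoint, so $S$ is adjacent to $S'$ in $G$, and $S$ meets $N(R_t)$.
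Then $\chi(S)\in C_t$ by (I1) and (I2). In both cases $\chi(S)$ and $\chi(S')$
are adjacent in $J$. With \eqref{width}, this shows that $I(\cS)$ has a
$(3,c_3)$-product structure.

\subsection{Treewidth 8}

For each node $t$ let
\[
 E_t=\{\chi(S): S\in\cS,\ B(S)\cap N(R_t)\ne\emptyset\}.
\]
By (I1), (P3) and \eqref{meet},
\begin{equation}\label{Et}
 E_t\subseteq\bigcup_{A\in\cA_t}\oC_{b(A)} .
\end{equation}
The set $E_t$ is empty at the root, and $E_{t'}\subseteq E_t\cup\{t\}$ for each
child $t'$ of $t$. Indeed, if $B(S)$ meets $N(R_{t'})$ but not $N(R_t)$, then it
meets $Z_t$ and lies in $R_t$, so $\chi(S)=t$. Consequently, for each node $a$,
the nodes $t$ with $a\in E_t\cup\{t\}$ form a subtree containing $a$.

We now merge some colours. Classify the nodes from the top down. The root is a
\emph{leader}, a narrow child of a leader is a \emph{follower}, and every other
node is a leader. Let $\pi$ fix each leader and send each follower to its
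parent. Let $J^+$ be the graph on the leaders in which two are adjacent if both
lie in some set $\pi(E_t\cup\{t\})$. Each fibre of $\pi$ is connected in $T$, so
these sets form a tree-decomposition of $J^+$.

Let $SS'$ be an edge of $I^+(\cS)$ with $\chi(S)\ne\chi(S')$. As before, we may
assume that $\chi(S)$ is a proper ancestor of $t=\chi(S')$. The connected set
$B(S)$ touches $R_t$ and is not contained in it, so it meets $N(R_t)$. Thus
$\chi(S)\in E_t$, and $\pi(\chi(S))$ and $\pi(\chi(S'))$ are equal or adjacent
in $J^+$.

The region of a narrow child of $t$ is adjacent to two anchors in $\cA_t$ and to
one of the at most $2nw$ components of $G[Z_t]$. By Lemma~\ref{euler}, $t$ has
at most $2(m+2nw+g)$ narrow children. By \eqref{width}, each layer therefore
contains at most $c_8$ clusters with a given value of $\pi\circ\chi$.

It remains to show that $|\pi(E_t\cup\{t\})|\le9$ for every $t$. The bag of a
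follower is contained in the bag of its parent, and the bag of the root has one
element. So let $t$ be a leader with parent $a$. We show that $|\pi(E_t)|\le8$.

If $t$ is not narrow, then all but at most one of its anchors are born at $a$.
By \eqref{Et} and (I3), $|E_t|\le4+4$.

Suppose $t$ is narrow, inheriting $A$ and $A'$. By \eqref{Et},
\[
 E_t\subseteq\oC_a\cup\oC_{b(A)}\cup\oC_{b(A')} .
\]
Since $t$ is a narrow leader, $a$ is a follower. Its parent $a'$ satisfies
$\pi(a)=\pi(a')=a'$. There are two cases.

\emph{One of the two anchors, say $A'$, is born at $a'$.} By (P1),
$\oC_a\subseteq\oC_{a'}\cup\{a\}$, so $\pi(\oC_a)\subseteq\pi(\oC_{a'})$. Hence
$\pi(E_t)\subseteq\pi(\oC_{a'}\cup\oC_{b(A)})$, which has at most $8$ elements.

\emph{Neither anchor is born at $a'$.} Then $a$ inherits both. By (P2),
$\oC_a\subseteq\{a,a',\chi(A),\chi(A')\}$. By (P3), $\chi(A)\in\oC_{b(A)}$ and
$\chi(A')\in\oC_{b(A')}$. Therefore
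\[
 \pi(E_t)\subseteq\{a'\}\cup\pi\big(\oC_{b(A)}\cup\oC_{b(A')}\big).
\]
By symmetry we may assume that $b(A')$ lies on the path from $b(A)$ to $t$. Then
(P3) gives $\chi(A)\in\oC_{b(A)}\cap\oC_{b(A')}$. So the union of these two sets
has at most $7$ elements, and $|\pi(E_t)|\le8$.

Thus $\tw(J^+)\le8$, and $I^+(\cS)$ has an $(8,c_8)$-product structure. \qed

\section{Proof of Theorem~\ref{lower}}

We use two observations. First, suppose that subgraphs $G_x$ of $G$ cover each
vertex at most $d$ times. Giving them different copies of each vertex yields
disjoint isomorphic subgraphs of $G\boxtimes K_d$, and two of these are adjacent
whenever the originals touch. Second, suppose
$H\subseteq J\boxtimes P\boxtimes K_c$, and call the $J$-coordinate of a vertex
its \emph{label}. If $H$ has radius at most $i$, then it uses at most $2i+1$
vertices of $P$, so each label occurs at most $(2i+1)c$ times. A clique of $H$
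with distinct labels gives a clique of the same size in $J$.

\paragraph{Part (a).}
Let $\nu=5c$ and $L=8\nu(\nu+1)$. We build an oriented graph $G$ using two
operations.
\begin{itemize}
\item To \emph{fan} an edge $uv$, add a new directed path on $L$ vertices, with
 arcs from $u$ and from $v$ to each of its vertices.
\item To \emph{expand} a vertex $u$, add $L$ new vertices $v$ with arcs
 $u\to v$, and fan each of the edges $uv$.
\end{itemize}
The join of an edge and a path is planar, and gluing planar graphs along an edge
preserves planarity. So both operations preserve planarity. They also keep all
in-degrees at most $3$.

Start with a single vertex $x$ and expand it. Next, expand every vertex $a$ of
the paths just added. Finally, for every such $a$ and every vertex $b$ of a path
added when expanding $a$, fan the edge $ab$. In the resulting planar graph $G$,
every vertex is within distance $2$ of $x$.

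Let $G_v$ be the star formed by $v$ and its out-neighbours, rooted at $v$. Let
$H$ be the graph on $V(G)$ in which $u$ and $v$ are adjacent if $G_u$ and $G_v$
touch. Each vertex lies in at most four stars, so $H$ is a $(1,1)$-shallow minor
of $G\boxtimes K_4$. Also $G\subseteq H$.

Suppose $H\subseteq J\boxtimes P\boxtimes K_c$. Each label occurs at most $\nu$
times. Given at most seven forbidden labels, every path on $L$ vertices has two
consecutive vertices with distinct labels that are not forbidden. Indeed,
deleting the at most $7\nu$ vertices with forbidden labels leaves at most
$7\nu+1$ subpaths. Since $L>7\nu+(7\nu+1)\nu$, one of them has more than $\nu$
vertices.

We can therefore choose the following vertices in turn, so that they and $x$
have nine distinct labels:
\begin{itemize}
\item a vertex $y$ such that $xy$ was fanned when expanding $x$, and an arc
 $a'\to a$ of the path added at $xy$;
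\item a vertex $y'$ such that $ay'$ was fanned when expanding $a$, and an arc
 $b'\to b$ of the path added at $ay'$;
\item an arc $e'\to e$ of the path added at $ab$.
\end{itemize}
The stars of $x,y,a',a$ contain $a$, the stars of $y',b',b$ contain $b$, and the
stars of $e',e$ contain $e$. Since $abe$ is a triangle in $G$, these nine
vertices form a clique in $H$. So $K_9\subseteq J$ and $\tw(J)\ge8$.

\paragraph{Part (b).}
Let $j=\lfloor r/(t+1)\rfloor$, and let $G$ be the complete $(s-1)$-ary tree of
height $(t+1)j\le r$. The vertices of $H$ are the vertices of $G$ whose depth is
divisible by $j$, two being adjacent if one is an ancestor of the other. For
$v\in V(H)$, let $G_v$ be the subtree formed by $v$ and its descendants. These
subtrees have height at most $r$ and maximum degree at most $s$, and they cover
each vertex at most $t+2$ times. So $H$ is an $(r,s)$-shallow minor of
$G\boxtimes K_{t+2}$.

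Suppose $H\subseteq J\boxtimes P\boxtimes K_c$ with $\tw(J)\le t$. Since $H$ has
radius $1$, each label occurs at most $3c$ times. Descend from the root, $j$
levels at a time. Each of the $t+1$ steps offers $(s-1)^j$ choices. If
$(s-1)^j>3c(t+1)$, then at each step we can choose a vertex with a new label.
This gives $K_{t+2}\subseteq J$, a contradiction. Hence
$c\ge(s-1)^j/(3t+3)$. \qed

\end{document}
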